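\documentclass{article}
\usepackage[totalwidth=14.0cm,totalheight=21.0cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dev}{\mathsf{dev}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title{Every Permutation Pattern Constraint Satisfaction Problem Parameterized Above Average Is Fixed-Parameter Tractable or W[1]-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pattern prescribes the order of a few variables in a linear ordering, the residues of their positions modulo a fixed integer, and the exact values of some of the gaps between them. Given weighted constraints from a fixed finite set $\Gamma$ of patterns, we ask whether some ordering exceeds the average weight by $k$. This framework contains the Permutation-CSPs of all arities, CSPs with cardinality constraints, the travelling salesman problem, and weighted perfect matchings and Hamilton paths in hypergraphs. We prove a dichotomy for all $\Gamma$. The problem is fixed-parameter tractable if each pattern prescribes all of its gaps or none of them, and a bootstrap percolation process determined by $\Gamma$ always stops. In every other case it is $\mathsf W[1]$-hard.
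\end{abstract}

\section{Introduction}

The average weight of a solution to a maximization problem is often easy to compute, and it is often a tight lower bound on the optimum. Mahajan and Raman \cite{MR} proposed to use the excess over such a bound as a parameter, and Mahajan, Raman and Sikdar \cite{MRS} asked which problems are fixed-parameter tractable in this sense. For Boolean constraint satisfaction problems (CSPs) of bounded arity parameterized above average (AA), Alon et al.~\cite{AGKSY} showed that all of them are.

When the solutions are orderings, tours or balanced partitions, three separate lines of results are known. The first concerns constraints on the \emph{relative order} of variables. Gutin et al.~\cite{GKMY} settled {\sc Betweenness-AA}. Gutin, van Iersel, Mnich and Yeo \cite{GIMY} obtained kernels for all ternary Permutation-CSPs, later improved by Kim and Williams \cite{KW}, and conjectured fixed-parameter tractability for every arity. Makarychev, Makarychev and Zhou \cite{MMZ} proved the conjecture. The second line concerns \emph{adjacency}: Gutin and Patel \cite{GP} proved that beating the average tour in the undirected travelling salesman problem is fixed-parameter tractable. The third concerns \emph{cardinalities}: Chen and Zhou \cite{CZ} handled Boolean CSPs in which a prescribed fraction of the variables must be true. These results have different proofs, and they do not tell us whether the three kinds of constraints can be combined, or where tractability ends.

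In this paper we answer both questions for constraints given by \emph{patterns}. A pattern fixes the order of its variables, their residues modulo some $m$, and some of the gaps between them. It is \emph{free} if it fixes no gap, \emph{rigid} if it fixes all gaps, and \emph{mixed} otherwise. Free patterns express order and cardinality constraints, and rigid patterns express local costs of any arity. We prove that a finite set $\Gamma$ of patterns gives a fixed-parameter tractable problem if it has no mixed pattern and does not \emph{percolate}, and a $\mathsf W[1]$-hard problem otherwise. Informally, $\Gamma$ percolates if a finite set of positions can grow forever by absorbing local groups of positions that it already meets twice. For example, perfect matchings and loose Hamilton paths in weighted complete hypergraphs are tractable above average, even together with arbitrary order and cardinality constraints. Hamilton paths whose consecutive edges share two or more vertices give a problem that is $\mathsf{NP}$-hard for bounded $k$.

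The main difficulty is that the moment method of \cite{AGKSY,GIMY,MMZ,CZ} is not available. A rigid constraint holds with probability at most $1/n$, so the objective function need not be hypercontractive. Moreover, an instance whose optimum is close to its average may depend on all of its variables, and its rigid constraints may partly cancel its free ones. We separate the two kinds by exact identities between rearrangements of a short window. We then show that the free part depends on $O(k)$ variables and that the rigid part is sparse, and we avoid the sparse penalties using the Lov\'asz Local Lemma. Percolation is the only obstacle to this last step. The plan of passing to a sparse weighting and covering its profitable entries by a few variables is due to Gutin and Patel \cite{GP}, who carried it out for edges of a graph.

Section \ref{sec:def} recalls the notions from parameterized complexity that we need. Section \ref{sec:patterns} defines the problems and the percolation criterion, and Section \ref{sec:hard} contains the hardness results. Probabilistic tools are collected in Section \ref{sec:tools}. In Section \ref{sec:structure} we describe the instances whose optimum is close to the average. In Section \ref{sec:alg} we give the algorithm and deduce our main result, Theorem \ref{thm:main}. Section \ref{sec:fr} lists open problems.

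\section{Basics on Parameterized Complexity}\label{sec:def}

A problem with instances $(I,k)$ is \emph{fixed-parameter tractable} if it can be decided in time $F(k)|I|^{O(1)}$ for a computable function $F$. It is \emph{para-$\mathsf{NP}$-hard} if it is $\mathsf{NP}$-hard already when $k$ is bounded by a constant; this implies $\mathsf W[1]$-hardness. A \emph{polynomial kernel} is a polynomial-time reduction to an equivalent instance of size $k^{O(1)}$.

In {\sc Multicoloured Clique} we are given a graph with vertex classes $V_1,\dots,V_\ell$ and no edge inside a class, and we seek a clique with one vertex in each class. {\sc Multicoloured Independent Set} is defined analogously. Both problems are $\mathsf W[1]$-hard with parameter $\ell$. See \cite{book} for these facts and for further background.

\section{Pattern CSPs Parameterized Above Average}\label{sec:patterns}

Fix an integer $m\ge1$ and write $[n]=\{1,\dots,n\}$. A \emph{pattern} of arity $s$ is a nonempty set of the form
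\begin{align*}
P=\{(x_1,\dots,x_s)\in\Z^s:\ & x_1<\dots<x_s,\quad x_i\equiv a_i \pmod m \text{ for } i\in[s],\\
& x_{i+1}-x_i=d_i \text{ for } i\in I\},
\end{align*}
where $I\subseteq[s-1]$. It is \emph{free} if $I=\emptyset$, \emph{rigid} if $I=[s-1]\neq\emptyset$, and \emph{mixed} otherwise. The idea of prescribing only some gaps goes back to the generalized patterns of Babson and Steingr\'{\i}msson \cite{BS}.

An \emph{ordering} of a set $V$ of $n$ variables is a word $\pi=\pi_1\cdots\pi_n$ that contains each variable once. A \emph{constraint} $P(v_1,\dots,v_s)$ on distinct variables is \emph{satisfied} by $\pi$ if the tuple of positions of $v_1,\dots,v_s$ belongs to $P$. Given constraints with integer weights, let $f(\pi)$ be the total weight of those satisfied by $\pi$. We put $\dev(f)=\max f-\E f$, where the expectation is over a uniformly random ordering. For a finite set $\Gamma$ of patterns with the same modulus $m$, we study the following problem.

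\medskip
\noindent\begin{tabular}{lp{0.8\textwidth}}
\multicolumn{2}{l}{{\sc $\Gamma$-Above Average ($\Gamma$-AA)}}\\
\textit{Input:} & A set $V$ of variables, constraints with patterns from $\Gamma$ and integer weights written in binary, and an integer $k\ge0$.\\
\textit{Parameter:} & $k$.\\
\textit{Question:} & Is $\dev(f)\ge k$?
\end{tabular}
\medskip

Throughout, $r\ge2$ is an upper bound on the arities in $\Gamma$, and all implicit constants depend only on $\Gamma$.

Applying a pattern to all tuples of distinct variables gives a constant function. Hence $\E f$ is a tight lower bound, and negative weights can be removed without changing $\dev(f)$. Our hardness proofs use polynomially bounded weights, so they also apply to multisets of unweighted constraints.

A condition that depends only on the order and the residues of its variables is a disjoint union of free constraints and can be replaced by them; compare \cite[Proposition 1]{GIMY}. For $m=1$ we obtain all Permutation-CSPs. If $m$ divides $n$ and we regard the residue of a variable as its value, possibly identifying some residues, we obtain the CSPs over finite domains in which each value is taken by a fixed rational fraction of the variables. Finally, on the cities $V\cup\{0\}$ with costs $c$, the cost of the tour $0\pi0$ differs by a constant from
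$\sum_{i<n}\bigl(c(\pi_i,\pi_{i+1})-c(\pi_i,0)-c(0,\pi_{i+1})\bigr)$.
So the travelling salesman problem is given by one rigid pattern of arity two.

We now define the criterion. A \emph{face} is the set of entries of a tuple in a rigid pattern of $\Gamma$. A \emph{subface} is a subset of a face with at least two points, and a \emph{link} is a subface with exactly two points. Two sets \emph{share a link} if their intersection contains one. The \emph{clusters} form the smallest family that contains all faces and contains the union of any two of its members that share a link. A set $X\subseteq\Z$ is \emph{closed} if it contains every cluster with which it shares a link. Let $\cl(X)$ be the smallest closed superset of $X$. We say that $\Gamma$ \emph{percolates} if $\cl(X)$ is infinite for some finite $X$. All these notions are invariant under translation by $m$.

Table \ref{tab:examples} gives examples. In its rows four to six, the faces are intervals, and consecutive faces overlap in $0$, $1$ and $\ell\ge2$ points, respectively. In the first two cases every union of consecutive faces is closed, and in the third the closure of a face is $\Z$. The faces $\{i,i+1,i+3\}$ pairwise share at most one point, yet the closure of $\{0,1,2\}$ is infinite. Note also that percolation is a property of the whole set $\Gamma$. The triples $(i,i+1,i+2)$ with $i$ even do not percolate, nor do those with $i$ odd, but together they do.

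\begin{table}
\centering\small
\begin{tabular}{lll}
Patterns & Problem & Above average\\
\hline\noalign{\smallskip}
free, $m=1$ & Permutation-CSPs & FPT \cite{GIMY,MMZ}\\
free, $m\ge2$ & cardinality constraints & FPT (Boolean: \cite{CZ})\\
$(i,i+1)$ & travelling salesman & FPT (undirected: \cite{GP})\\
$(i+1,\dots,i+s)$, $s\mid i$ & hypergraph perfect matchings & FPT\\
$(i+1,\dots,i+s)$, $(s-1)\mid i$ & loose Hamilton paths & FPT\\
$(i+1,\dots,i+s)$, $(s-\ell)\mid i$ & Hamilton $\ell$-paths, $2\le\ell<s$ & para-$\mathsf{NP}$-hard\\
$(i,i+1,i+3)$ & & para-$\mathsf{NP}$-hard\\
$(i,i+1,j)$, $j>i+1$ & & $\mathsf W[1]$-hard\\
\noalign{\smallskip}\hline
\end{tabular}
\caption{Some special cases of Theorem \ref{thm:main}.}\label{tab:examples}
\end{table}

\begin{proposition}\label{prop:cells}
Suppose that $\Gamma$ does not percolate. Then every link lies in exactly one maximal cluster, called a \emph{cell}. The cells have diameter at most some constant $\Delta\ge1$, and $|\cl(Y)|=O(|Y|)$ for all finite $Y\subseteq\Z$.
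\end{proposition}
\begin{proof}
The clusters containing a given link lie in its closure, which is finite, and the union of two of them is again one of them. So there is a largest one. Up to translation by $m$ there are finitely many links, which gives $\Delta$. A set is closed if and only if it contains the cell of each of its links.

Put $W_b=\cl([b-\Delta,b+\Delta])$. By periodicity there is an $R$ such that $W_b\subseteq[b-R,b+R]$ for all $b$. The set $(-\infty,b]\cup W_b$ is closed. Indeed, a cell not contained in $(-\infty,b]$ lies to the right of $b-\Delta$, so any link it shares with this set lies in $W_b$. Likewise $[a,\infty)\cup W_a$ is closed, and hence $\cl([a,b])\subseteq[a-R,b+R]$. Now cut $Y$ at all gaps larger than $2R+\Delta$, and replace each piece by the interval it spans. The closures of these intervals are more than $\Delta$ apart, so their union is closed. It has $O(|Y|)$ points.
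\end{proof}

\section{Hardness of Mixed and Percolating Patterns}\label{sec:hard}

Each of our reductions produces a function $f$ and an integer $T\ge1$ such that the given instance is a ``yes''-instance if and only if $\max f\ge T$. The function $f$ is a signed sum of polynomially many indicators, each of which forces two given variables to be at a given distance. Such an indicator has expectation at most $1/n$. We add polynomially many dummy variables, so that $|\E f|<1$ and there is room for the placements described below. We then put $k=\lfloor T-\E f\rfloor$, so that $0\le k\le T$. Since $T-1<\E f+k\le T$ and $f$ is integer-valued, $\dev(f)\ge k$ if and only if $\max f\ge T$.

\begin{theorem}\label{thm:mixed}
If $\Gamma$ contains a mixed pattern, then $\Gamma$-AA is $\mathsf W[1]$-hard.
\end{theorem}
\begin{proof}
The prescribed gaps divide the coordinates of a mixed pattern $P$ into at least two \emph{blocks}, and some block $B$ has at least two coordinates. Let $G$ be a graph with vertex classes $V_1,\dots,V_\ell$. For each $i\in[\ell]$ take a variable $a_i$. For each $v\in V_i$ take a tuple $\beta_v$ of length $|B|$ that consists of $a_i$ followed by new variables. In any ordering at most one of the tuples $\beta_v$, $v\in V_i$, has the gaps prescribed for $B$, because the position of its second variable is determined by that of $a_i$. Below we choose a second block $B'$. The coordinates outside $B$ and $B'$ are filled with the same new variables in all constraints, and $P[\beta,\beta']$ denotes the constraint with $\beta$ on $B$ and $\beta'$ on $B'$.

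\medskip\noindent{\bf Case 1:} Another block $B'$ has at least two coordinates. Define tuples $\beta'_v$ for $B'$ in the same way, using new variables. Give weight $1$ to $P[\beta_u,\beta'_v]$ whenever $u=v$ or $uv\in E(G)$. For each pair $(i,j)$, at most one constraint with $u\in V_i$ and $v\in V_j$ is satisfied. If $\ell^2$ constraints are satisfied, then the pairs $(i,i)$ show that $\beta$ and $\beta'$ select the same vertex of $V_i$, and the other pairs show that the selected vertices form a clique. Conversely, given a multicoloured clique, lay out the blocks in the order of $P$ with the required gaps and residues, putting all selected $\beta_v$ in the place of $B$ and all selected $\beta'_v$ in the place of $B'$. This satisfies $\ell^2$ constraints. So we may take $T=\ell^2$.

\medskip\noindent{\bf Case 2:} All other blocks are singletons. Let $B'$ be one next to $B$. We assume that it precedes $B$, the other case being symmetric. Take a variable $z_v$ for each vertex $v$. Give weight $1$ to each $P[\beta_v,z_v]$, and weight $-1$ to $P[\beta_v,z_u]$ and $P[\beta_u,z_v]$ for each edge $uv$. If $f(\pi)\ge\ell$, then $P[\beta_v,z_v]$ holds for one vertex $v$ of each class, and no constraint of negative weight holds. Let $u\in V_i$ and $v\in V_j$ be two of these vertices, with $a_i$ before $a_j$. Then $z_u$ precedes $a_j$, so $P[\beta_v,z_u]$ holds, and $uv$ is not an edge. Conversely, given a multicoloured independent set, lay out the selected $z_v$ and $\beta_v$ as in Case 1, and put all other $z_u$ after them. This has weight $\ell$. So we may take $T=\ell$.
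\end{proof}

\begin{theorem}\label{thm:perc}
If $\Gamma$ percolates, then $\Gamma$-AA is para-$\mathsf{NP}$-hard.
\end{theorem}
\begin{proof}
We reduce from the problem of deciding whether a digraph $G$ with $q$ vertices has a Hamilton path. Let $\delta$ be the largest diameter of a face. Call a face \emph{large} if it has at least three points. We regard the links as the edges of a graph on $\Z$.

\medskip\noindent{\bf Part 1: A long set built along links.} Clusters are connected, so $\cl$ acts separately on the components of this graph. Hence some finite subset of one component has infinite closure. Enlarging it, we obtain a set $X_0$ with infinite closure that is the union of faces $F_1,\dots,F_b$ forming a connected hypergraph.

Call a set \emph{buildable} if it arises from $X_0$ and the large faces by repeatedly uniting two sets that share a link. Every cluster with at least three points is buildable, because uniting with a face of size two changes nothing. Each point of $\cl(X_0)$ is reached from $X_0$ by adding finitely many clusters. Thus buildable sets have unbounded diameter. A union step at most doubles the larger of the two diameters, so for each sufficiently large $L$ some buildable set has diameter between $L$ and $2L$. (This argument is due to Aizenman and Lebowitz \cite{AL}.) Such a set either contains $X_0$ or is built from faces alone, in which case we may translate it by a multiple of $m$. So we may assume that it lies in $[-3L,3L]$.

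Start with $X_0$ and all large faces in $[-3L,3L]$. As long as two current sets share a link, replace them by their union. By induction, every buildable subset of $[-3L,3L]$ is contained in one of the final sets. So in time polynomial in $L$ we find a set $Y$ of diameter at least $L$, together with a binary tree recording its construction. Each initial set labels at most one leaf, and each inner node has a link shared by the sets of its two children. A point $p$ belongs to $O(1)$ leaves. Therefore only $O(1)$ inner nodes have $p$ in both children, and only $O(1)$ have $p$ in their link.

\medskip\noindent{\bf Part 2: The gadget.} The graph of links induced on $Y$ is connected. A shortest path in it from $\min Y$ to $\max Y$ is induced and has at least $L/\delta$ edges. For a suitable $L=O(q)$, it has a subpath $p_1\cdots p_{2q-1}$ that avoids $X_0$. We assign a set $\Sigma(p)$ of variables to every $p\in Y$. Let $\Sigma(p_{2i-1})=V(G)$, let $\Sigma(p_{2i})$ consist of a new variable $(i,u,v)$ for each arc $uv$ of $G$, and let every other $\Sigma(p)$ consist of one new variable. The variables outside $V(G)$ are \emph{private}, and each of them belongs to just one $\Sigma(p)$. As the path is induced, every link in $Y$ has a point whose variables are private, and every large face in $Y$ has a point with a single variable.

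A set $Z\subseteq Y$ \emph{occurs} in $\pi$ at $t\in m\Z$ if $Z+t\subseteq[n]$ and $\pi_{p+t}\in\Sigma(p)$ for all $p\in Z$. Let $N(Z)$ be the number of its occurrences. We define a function $\varphi$ for each node of the tree. For a leaf labelled by a large face $F$, let $\varphi=N(F)$. For a leaf labelled by $X_0$, let $\varphi=\sum_jN(F_j)-(b-1)$. For an inner node with link $Q$ whose children have functions $\varphi_1,\varphi_2$, let
\[
\varphi=\varphi_1+\varphi_2-N(Q).
\]

We claim that $\varphi\le1$ at every node, and that equality implies that the set of the node occurs. Each face used at a leaf has a point with a single variable, so it occurs at most once. If all $F_j$ occur, then they occur at the same $t$, by connectivity. This settles the leaves. At an inner node, $\varphi_1=1$ or $\varphi_2=1$ implies $N(Q)\ge1$. Hence $\varphi\ge1$ is possible only if $\varphi_1=\varphi_2=N(Q)=1$. In that case both children occur at the same $t$, which proves the claim.

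Declare $(i,u,v)$ to be \emph{compatible} only with $u$ at $p_{2i-1}$ and only with $v$ at $p_{2i+1}$. Let $\Phi$ be the function of the root minus the number of occurrences of links $\{p_j,p_{j+1}\}$ that carry incompatible variables. If $\Phi\ge1$, then $Y$ occurs, and the $q$ distinct variables at $p_1,p_3,\dots,p_{2q-1}$ form a Hamilton path. Conversely, a Hamilton path gives a compatible filling of a translate of $Y$. Place each unused variable of the gadget more than $\delta$ away from all other variables of the gadget. Because of its private variable, each subface of $Y$ then occurs exactly once, and $\Phi=1$.

\medskip\noindent{\bf Part 3: Expressing the gadget.} For a face $F$, the number $N(F)$ is a sum of polynomially many constraints. To detect two given variables on a translate of a link $Q$, choose a face $F\supseteq Q$ and sum the pattern of $F$ over all ways of filling $F\setminus Q$ with other variables of the instance. This sum is the desired indicator, except that it misses an occurrence at $t$ if $F+t\not\subseteq[n]$. Such an occurrence lies in the first or last $\delta$ positions. It contains a private variable, so by Part 1 it is counted by $O(1)$ terms. Links are counted with a negative sign. Thus using these sums increases the value by between $0$ and $D$, where the constant $D$ is independent of $G$ and of the number of disjoint gadgets in the instance.

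Take $D+1$ disjoint copies of the gadget. The maximum value is at least $D+1$ if $G$ has a Hamilton path, and at most $D$ otherwise. After we drop the constants $-(b-1)$, the threshold is $T\le(D+1)b$, which is a constant.
\end{proof}

In contrast to \cite{GIMY}, we cannot expect polynomial kernels throughout the tractable cases.

\begin{proposition}\label{prop:nokernel}
Let $m=1$ and $P_d=\{(i,i+d):i\in\Z\}$. Then $\{P_1,P_2\}$-AA has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
\end{proposition}
\begin{proof}
Given a graph $G$ and an integer $\ell$, take variables $V(G)\cup\{z_0,\dots,z_\ell\}$. Give weight $1$ to $P_2(z_{i-1},z_i)$ and $P_1(z_{i-1},u)$ for all $i\in[\ell]$ and $u\in V(G)$. Give weight $-1$ to $P_2(u,v)$ for all distinct nonadjacent vertices $u,v$. The weight $T=2\ell$ requires a subword $z_0u_1z_1\cdots u_\ell z_\ell$ in which $u_1\cdots u_\ell$ is a path of $G$. Any such path gives weight $2\ell$ if the other vertices are placed far apart. Under the stated assumption, the problem of finding a path on $\ell$ vertices has no compression to size $\ell^{O(1)}$ \cite{BDFH}.
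\end{proof}

\section{Probabilistic and Algebraic Tools}\label{sec:tools}

In place of the Hypercontractive Inequality we use the following result. Its authors state it for weighted systems of linear equations over $\mathbb F_2$.

\begin{lemma}[Kim and Williams \cite{KW}]\label{lem:KW}
Let $p$ be a multilinear polynomial of degree at most $d$, where $d\ge2$, with integer coefficients and no constant term. Let $j$ be a positive integer. If at least $d(d+1)j/2$ variables occur in $p$, then $p$ takes a value of at least $j$ at some point with coordinates in $\{-1,1\}$.
\end{lemma}

We apply it on random cubes of orderings. A similar passage to cubes, through random perfect matchings, is used in \cite{CZ}.

\begin{lemma}\label{lem:cube}
Let $f$ be an integer-valued function on orderings with $\dev(f)<k$, where $k\ge1$. For each $\xi\in\{0,1\}^t$ fix a permutation of the positions, and let $\pi^\xi$ be the result of applying it to $\pi$. Suppose that for every $\pi$ the function $\xi\mapsto f(\pi^\xi)$ has degree at most a constant $d$, and let $\nu(\pi)$ be the number of bits on which it depends. Then $\E\nu=O(k)$.
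\end{lemma}
\begin{proof}
The function has integer coefficients as a multilinear polynomial in $\xi$. After a change to $\pm1$ variables, its coefficients are multiples of $2^{-d}$. So Lemma \ref{lem:KW} gives
\[
\nu(\pi)=O\bigl(1+\max f-\E_\xi f(\pi^\xi)\bigr).
\]
Now average over $\pi$, noting that each $\pi^\xi$ is uniformly distributed.
\end{proof}

Next we need the Local Lemma for random bijections.

\begin{lemma}[Erd\H os and Spencer \cite{ES}, Lu and Sz\'ekely \cite{LS}]\label{lem:LLL}
Consider a uniformly random bijection from a set of positions to a set of variables, and a family of events, each prescribing the variables at between $1$ and $r$ positions. Suppose that for each position and for each variable, the events involving it have total probability at most $1/(8r)$. Then with positive probability none of the events occurs.
\end{lemma}

Indeed, by \cite{LS} the conflicts between such events form a negative dependency graph. Conflicting events share a position or a variable, so the neighbours of an event have total probability at most $1/4$. The lopsided Local Lemma then applies with twice the probabilities as weights.

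Fix an integer $M\ge1$. The \emph{type} of a set of variables in an ordering consists of their relative order and their positions modulo $M$. A function on orderings is \emph{$s$-coarse} if it is a sum of terms, each depending only on the type of at most $s$ variables.

\begin{lemma}\label{lem:coarse}
Let $\psi$ be $s$-coarse, and let $n$ be sufficiently large in terms of $s$ and $M$.
\begin{enumerate}
\item[(a)] Suppose that $\psi$ depends only on the positions of a set $W$ of variables. Then for each type of $W$, it is a polynomial of degree at most $s$ in these positions.
\item[(b)] If $\psi$ is not identically zero, then $\mathbb P(\psi\ne0)\ge c$, where $c>0$ depends only on $s$ and $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $A_j(x,z)$ count the sequences $x<y_1<\dots<y_j<z$ with prescribed residues. For $x<z$ in fixed residue classes, $A_j$ is a polynomial of degree at most $j$. To see this by induction, write $A_j(x,z)$ as the sum of $A_{j-1}(x,y)$ over $y=x',x'+M,\dots,z'-M$. Here $x'$ and $z'$ are the least integers with the residue of $y_j$ such that $x'>x$ and $z'\ge z$. The differences $x'-x$ and $z'-z$ are constants and $z'\ge x'$, so the sum is a polynomial, also when it is empty.

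The function $\psi$ equals its conditional expectation given the positions of $W$. So it suffices to compute the conditional probability that at most $s$ given variables have a given type. Distribute those outside $W$ among the gaps of $W$, including the two outer gaps, in all possible ways. Up to a constant factor, the probability becomes a sum of products of numbers $A_j$, of total degree at most $s$.

(b) Let transpositions of variables act on functions. Choose a maximal family $\tau_1,\dots,\tau_j$ of disjoint transpositions such that $\psi'=\prod_i(1-\tau_i)\psi$ is not identically zero. A term that involves neither variable of some $\tau_i$ is annihilated, so $j\le s$. Let $W$ consist of the $2j$ transposed variables. By maximality, $\psi'$ is invariant under all transpositions outside $W$, so it depends only on the positions of $W$. If $j=0$, then $\psi$ is a nonzero constant. Otherwise, by (a), $\psi'$ is a nonzero polynomial on some type of $W$.

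Cut $[n]$ into $2j$ nearly equal intervals. With probability bounded away from zero, each variable of $W$ lies in the interval and the residue class dictated by this type. Conditioned on this event, the positions of $W$ are uniform on a grid with sides of size $\Omega(n)$. By the Schwartz--Zippel lemma \cite{Sch}, $\psi'$ is nonzero on at least half of the grid. Finally, $\mathbb P(\psi'\neq0)\le2^j\,\mathbb P(\psi\neq0)$.
\end{proof}

\section{Instances with Small Deviation}\label{sec:structure}

In this section and the next, until Theorem \ref{thm:main}, we assume that $\Gamma$ has no mixed pattern and does not percolate. Let $\Delta$ be as in Proposition \ref{prop:cells}, and let $M>2\Delta$ be a fixed multiple of $m$. We assume that $k\ge1$ and $n\ge C_0k$, where the constant $C_0$ is chosen after all other constants.

Let $h$ be the part of $f$ that comes from rigid constraints. Then
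\[
h(\pi)=\sum_{\text{faces }F\subseteq[n]}w_F(\pi|_F)
\]
for integer-valued functions $w_F$ that are invariant under translation by $m$. We let $w_F$ be zero on tuples with a repeated variable. Choose $M$ distinct variables, called \emph{pivots}, and repeat them periodically to obtain $\rho:\Z\to V$. For a finite nonempty $Q\subseteq\Z$ and $x\in V^Q$, put
\[
u_Q(x)=\sum_{\text{faces }F\supseteq Q}\ \sum_{T\subseteq Q}(-1)^{|Q\setminus T|}\,w_F(x|_T,\rho|_{F\setminus T}).
\]
For a cell $C$ and $x\in V^C$, let $\omega_C(x)$ be the sum of $u_Q(x|_Q)$ over all subfaces $Q\subseteq C$. The functions $u_Q$ and $\omega_C$ are invariant under translation by $M$.

By M\"obius inversion, $w_F(\pi|_F)$ is the sum over all $Q\subseteq F$ of the inner sums above, taken at $x=\pi|_Q$. Every subface lies in exactly one cell. Therefore
\begin{equation}\label{eq:dec}
f(\pi)=g(\pi)+e(\pi)+\sum_{\text{cells }C\subseteq[n]}\omega_C(\pi|_C).
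\end{equation}
Here $g$ consists of the free constraints, the terms $u_{\{i\}}(\pi_i)$ and a constant, so it is $r$-coarse. The function $e$ corrects for the faces and cells that meet $[n]$ without lying inside it. It depends only on the first $\Delta$ and the last $\Delta$ variables of $\pi$.

From now on, tuples have distinct entries.

\begin{lemma}\label{lem:sparse}
If $\dev(f)<k$, then the pivots can be chosen so that, for every subface $Q$, the function $u_Q$ is nonzero on a fraction $O(k/n)$ of all tuples.
\end{lemma}
\begin{proof}
Fix a subface $Q$, and put $q=\min Q$ and $J=[q-\Delta,q+\Delta]$. All faces containing $Q$ lie in $J$. Hence $u_Q(x)=\Psi(x,\rho|_J)$ for a function $\Psi$ that does not depend on the pivots.

Split the positions into $\Theta(n)$ \emph{windows} of the same constant length, divisible by $m$, and a remainder. Each window contains, from left to right:
\begin{itemize}
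\item one \emph{parking position} for each point of $Q$, any two more than $\Delta$ apart;
\item more than $\Delta$ further on, a translate $J'$ of $J$ by a multiple of $m$;
\item $r+1$ consecutive intervals of length $M$, called \emph{spacers}.
\end{itemize}
For each $i\in Q$, the window has a bit that exchanges the variable at the copy of $i$ in $J'$ with the variable at the parking position of $i$. For each spacer it has a bit that, after the exchanges, cuts out the spacer and inserts it behind the copy of $q$. The inserted spacers keep their relative order. The position of a variable depends only on the bits of its window, so $f$ has bounded degree in the bits.

Consider the alternating sum of $f$ over all bits of one window, with the other bits fixed. A free constraint has no variable in some spacer. Moving that spacer changes neither the order nor the residues of the other variables. So the constraint contributes zero.

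To find the contribution of $h$, fix the spacer bits and sum over the exchange bits. A face contributes only if it meets each of the $|Q|\ge2$ exchanged pairs of positions. No face contains a parking position together with another exchanged position, so the face must contain the whole copy of $Q$. This is impossible if a spacer has been inserted. If none has been inserted, the faces contribute $\pm\Psi(x,y)$ in total, where $x$ lists the parked variables and $y$ the variables on $J'$.

Thus the alternating sum is $\pm\Psi(x,y)$, and if it is nonzero, then $f$ depends on some bit of the window. By Lemma \ref{lem:cube}, $\mathbb P(\Psi(x,y)\ne0)=O(k/n)$ when the entries of $x$ and $y$ are random distinct variables.

Now choose the pivots at random. The entries of $\rho|_J$ are distinct because $|J|\le M$, and a random tuple $x$ avoids them with probability $1-O(1/n)$. So $\mathbb P(u_Q(x)\neq0)=O(k/n)$. Summing over the $O(1)$ subfaces up to translation by $M$, we see that one choice of pivots works for all of them.
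\end{proof}

Fix such pivots. Call two variables \emph{equivalent} if exchanging them never changes $g$. This is an equivalence relation. Let $U$ be a largest class and put $K=V\setminus U$.

\begin{lemma}\label{lem:junta}
If $\dev(f)<k$, then $|K|=O(k)$ and $g$ depends only on the type of $K$.
\end{lemma}
\begin{proof}
Call a pair $(i,j)$ of positions \emph{spread} if $i$ and $j$ are more than $3M$ away from each other and from both ends. We consider two operations at such a pair. The \emph{swap} exchanges $\pi_i$ and $\pi_j$. The \emph{shift} cuts out the $M$ variables that follow $\pi_i$ and inserts them behind $\pi_j$. We first show that either operation, at a random spread pair of a random ordering, changes $g$ with probability $O(k/n)$.

Sample $\lfloor n/(100M)\rfloor$ independent uniform pairs of positions. Keep a pair if it is spread and more than $3M$ away from all other sampled positions. Conditioned on being any given spread pair, a sampled pair is kept with probability at least $1/2$. Give each kept pair a bit that performs the operation there. The type of a set of variables depends only on the bits that exchange or cut out one of them, so the free constraints have degree at most $r$. The places where the word changes are separated by more than $\Delta$ variables, and these variables are displaced only by multiples of $M$. So $h$ is a sum of functions of one bit each. By Lemma \ref{lem:cube}, the operation changes $f$ with probability $O(k/n)$.

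The operation does not change $e$. It changes the last sum in \eqref{eq:dec} only if one of $O(1)$ cells near the two places has a nonzero value in the old or in the new ordering. Both orderings are uniformly distributed, so by Lemma \ref{lem:sparse} this has probability $O(k/n)$. This proves the assertion about $g$.

Every variable is inequivalent to at least $|K|$ others. By Lemma \ref{lem:coarse}(b), exchanging two given inequivalent variables changes $g$ with probability at least $c$. Only a fraction $O(1/n)$ of all pairs of positions is not spread. Hence the bound for swaps gives $c|K|/n=O(k/n)$, that is, $|K|=O(k)$.

Next take distinct $v,v',b_1,\dots,b_M\in U$. For an ordering $\sigma$ of $V\setminus\{b_1,\dots,b_M\}$, let $\psi(\sigma)$ be the value of $g$ when $b_1\cdots b_M$ is inserted behind $v$, minus its value when $b_1\cdots b_M$ is inserted behind $v'$. The function $\psi$ is $(r+2)$-coarse. Since $g$ is symmetric in $U$, whether $\psi$ vanishes identically does not depend on the chosen variables. The $M+2$ variables involved in a random shift all belong to $U$ with probability at least $1/2$. So if $\psi$ did not vanish identically, Lemma \ref{lem:coarse}(b) would show that a random shift changes $g$ with probability $\Omega(1)$. This is impossible for large $C_0$, and thus $\psi\equiv0$.

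The function $g$ depends only on the positions of $K$. Fix a type of $K$, and consider the numbers of variables in the $|K|+1$ gaps of $K$. Their sum and their residues modulo $M$ are fixed. As $\psi\equiv0$, we can move $M$ variables from one gap to another without changing $g$, provided that all gaps are nonempty before and after. These moves connect all placements of this type with nonempty gaps, so $g$ is constant on them. Since $n\ge C_0k$, these placements include a grid with $r+1$ choices for each variable of $K$. Hence the polynomial given by Lemma \ref{lem:coarse}(a) is constant.
\end{proof}

\section{An Algorithm for the Tractable Cases}\label{sec:alg}

We now assume that the conclusions of Lemmas \ref{lem:sparse} and \ref{lem:junta} hold. Let $\varepsilon>0$ be a small constant. A variable $v$ is \emph{heavy} if, for some subface $Q$ and some $p\in Q$, the function $u_Q$ is nonzero on more than an $\varepsilon$ fraction of the tuples that have $v$ at $p$. By Markov's inequality there are $O(k/\varepsilon)$ heavy variables.

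A \emph{frame} is an injection $\lambda:X\to V$, where $X\subseteq[n]$, such that:
\begin{enumerate}
\item[(F1)] $X$ contains the first $\Delta$ and the last $\Delta$ positions;
\item[(F2)] $X$ contains every cell $C\subseteq[n]$ with which it shares a link;
\item[(F3)] $\lambda$ places all variables of $K$ and all heavy variables, and $X$ contains all positions within distance $\Delta$ of a heavy variable.
\end{enumerate}
The \emph{size} of the frame is $|X|$. A frame determines the values of $g$ and $e$, so we may define
\[
\val(\lambda)=g(\lambda)+e(\lambda)+\sum_{\text{cells }C\subseteq X}\omega_C(\lambda|_C).
\]

\begin{lemma}\label{lem:extend}
There are constants $\varepsilon,\gamma>0$ such that every frame $\lambda$ of size at most $\gamma n$ extends to an ordering $\pi$ with $f(\pi)=\val(\lambda)$.
\end{lemma}
\begin{proof}
Fill the positions outside $X$ with the unused variables uniformly at random. Call a subface \emph{open} if its cell lies in $[n]$ but not in $X$. By \eqref{eq:dec}, it suffices to make $u_Q(\pi|_Q)=0$ for all open $Q$. By (F2), an open subface has at most one point in $X$. By (F3), the variable at such a point is not heavy.

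For each open $Q$ and each filling of $Q\setminus X$ with unused variables that makes $u_Q$ nonzero, consider the event that this filling occurs. We verify the hypothesis of Lemma \ref{lem:LLL}. We may assume $\gamma\le1/2$, so restricting tuples to unused variables increases the fractions above by at most a constant factor.

A position lies in $O(1)$ subfaces. The events of a subface disjoint from $X$ have total probability $O(k/n)$. Those of a subface with one point in $X$ have total probability $O(\varepsilon)$.

An unused variable $v$ is not heavy. Given its position, the events involving $v$ have total probability $O(1)$, because the events of one subface are mutually exclusive. If the position is more than $\Delta$ away from $X$, they have total probability $O(\varepsilon)$. The position is within $\Delta$ of $X$ with probability $O(\gamma)$.

So all the required sums are $O(\varepsilon+\gamma+k/n)$. This is at most $1/(8r)$ if $\varepsilon$, $\gamma$ and $1/C_0$ are small enough.
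\end{proof}

Fix such $\varepsilon$ and $\gamma$. A tuple $x$ on a cell $C$ is \emph{profitable} if $\omega_C(x)>0$. Let $\mathcal P$ be a maximal family of profitable tuples, no two of which have a variable in common.

\begin{lemma}\label{lem:profit}
If $\dev(f)<k$, then $|\mathcal P|=O(k)$.
\end{lemma}
\begin{proof}
The function $\E f+k-f$ is positive and has mean $k$, so $f\ge\E f-2k$ with probability at least $2/3$. The expected number of cells $C\subseteq[n]$ with $\omega_C(\pi|_C)\neq0$ is $O(k)$. Hence there is an ordering $\pi$ that has $f(\pi)\ge\E f-2k$ and only $O(k)$ such cells. Let $Y$ consist of these cells, the first and last $\Delta$ positions, and all positions within $\Delta$ of a variable that is heavy or belongs to $K$. Put $X=\cl(Y)\cap[n]$. Then $\pi|_X$ is a frame of value $f(\pi)$, and $|X|=O(k)$ by Proposition \ref{prop:cells}.

Suppose that $|\mathcal P|\ge|X|+3k$. Then $3k$ tuples of $\mathcal P$ avoid the variables of this frame. Place them on translates of their cells by multiples of $M$, inside $[n]$ and more than $\Delta$ away from $X$ and from each other. There is room because $n\ge C_0k$. Every new link lies in one of the new cells, and no new variable is heavy. So the result is a frame of size $O(k)$ and value at least $\E f+k$. By Lemma \ref{lem:extend}, this contradicts $\dev(f)<k$.
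\end{proof}

\begin{theorem}\label{thm:fpt}
If $\Gamma$ has no mixed pattern and does not percolate, then an instance $(I,k)$ of $\Gamma$-AA can be decided deterministically in time $2^{O(k\log k)}|I|^{O(1)}$.
\end{theorem}
\begin{proof}
The expectation of a function of the positions of $O(1)$ variables can be computed in polynomial time by enumeration. In particular we can compute $\E f$. We can also test whether an $O(1)$-coarse function vanishes identically, by computing the expectation of its square.

If $k=0$, answer ``yes''. If $n<C_0k$, try all orderings. Otherwise, search all choices of pivots for one that meets the bound of Lemma \ref{lem:sparse}. Compute $K$ and check the bound on its size. Check that $\psi\equiv0$ for the function $\psi$ in the proof of Lemma \ref{lem:junta}; as shown there, this implies that $g$ depends only on the type of $K$. Find the heavy variables, compute $\mathcal P$ greedily, and check the bound of Lemma \ref{lem:profit}. All this takes polynomial time. If any check fails, then $\dev(f)\ge k$ and we answer ``yes''. If all checks succeed, we compute $\max f$ exactly, as follows.

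Let $S$ consist of $K$, the heavy variables and the variables of $\mathcal P$. Then $|S|=O(k)$, and every profitable tuple meets $S$. Given an ordering $\pi$, let $Y$ consist of the first and last $\Delta$ positions and all positions within $\Delta$ of a variable of $S$. Put $X=\cl(Y)\cap[n]$. Then $\pi|_X$ is a frame of size at most $c_1k$, for a constant $c_1$. A cell in $[n]$ that is not contained in $X$ carries no variable of $S$, so its value is not positive. Hence $\val(\pi|_X)\ge f(\pi)$. Together with Lemma \ref{lem:extend}, this shows that $\max f$ is the largest value of a frame of size at most $c_1k$.

Cut such a frame at all gaps larger than $\Delta$. We may translate its inner pieces by multiples of $M$, keeping their order and keeping these gaps larger than $\Delta$. This preserves (F1)--(F3) and the value. So we may assume that all gaps but one are at most $\Delta+M$, which leaves $2^{O(k)}$ possible sets $X$. For each of them, try all $2^{O(k\log k)}$ placements of $K$ and of the heavy variables, and all $n^{O(1)}$ fillings of the first and last $\Delta$ positions. These choices determine $g$ and $e$, and whether (F1)--(F3) hold.

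It remains to fill the other positions of $X$ with distinct unused variables so as to maximize the sum of the $\omega_C$. We use colour-coding \cite{AYZ}. In time $2^{O(k)}n^{O(1)}$ one can list colourings of $V$ with $\lceil c_1k\rceil$ colours such that every set of at most $c_1k$ variables has distinct colours in one of them. For each colouring, fill $X$ from left to right by dynamic programming, never repeating a colour. A state consists of the current position, the set of colours used, and the variables on the preceding $\Delta$ positions. As cells have diameter at most $\Delta$, the value of a cell can be added when its last position is filled. There are $2^{O(k)}n^{O(1)}$ states.
\end{proof}

Theorems \ref{thm:mixed}, \ref{thm:perc} and \ref{thm:fpt} together give our main result.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any finite set of patterns with a common modulus. If $\Gamma$ has no mixed pattern and does not percolate, then $\Gamma$-AA is fixed-parameter tractable. Otherwise $\Gamma$-AA is $\mathsf W[1]$-hard, and it is para-$\mathsf{NP}$-hard if $\Gamma$ percolates.
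\end{theorem}

Free patterns play no part in the criterion. Thus order and cardinality constraints of any fixed arity can be added to every tractable case. Without residues the criterion takes a simple form.

\begin{corollary}
Let $m=1$. Then $\Gamma$-AA is fixed-parameter tractable if every pattern of arity at least three in $\Gamma$ is free, and it is $\mathsf W[1]$-hard otherwise.
\end{corollary}
\begin{proof}
Mixed patterns have arity at least three. If all faces have two points, then every set is closed. Suppose that some face has at least three points and diameter $\delta$. For each $b\ge\delta$, its translate ending at $b+1$ shares a link with $[0,b]$. So $\cl([0,\delta])$ is infinite.
\end{proof}

\section{Further Research}\label{sec:fr}

Every Boolean combination of conditions $x<y$, $y-x=d$ and $x\equiv a\pmod m$ is an integer combination of patterns, and Theorem \ref{thm:fpt} applies whenever the patterns used form a tractable set. Our hardness proofs, however, need the individual patterns, and cancellations may make a combination easier than its parts. We have therefore not classified all constraint languages of this more general kind. Is each of them fixed-parameter tractable or $\mathsf W[1]$-hard above average?

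Some tractable sets of patterns admit polynomial kernels \cite{GIMY}, while by Proposition \ref{prop:nokernel} others are unlikely to. It would be interesting to find the boundary. On the hard side, we do not know which sets with a mixed pattern give a problem that is solvable in polynomial time for each fixed $k$.

\end{document}
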